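# Dirichlet energies and the Connes–Moscovici functional relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Y. Liu's gradient formula for quadratic local functionals of a noncommutative variable, for every weight and in terms of both the Weyl factor and its logarithm. Each such functional is a limit of linear combinations of the flat Dirichlet energies $\varphi_0\big((\delta u(h))^2\big)$, with $u$ a polynomial. For these, the gradient takes one integration by parts, and the Connes–Moscovici relation is the factorization of a difference of squares. The same factorization, applied to a resolvent, gives the functional relations of the second heat coefficient on noncommutative tori, for every real value $m>0$ of the dimension parameter.

**Contents.** 1. Introduction. 2. Variation through Dirichlet energies. 3. Functional relations for the modular curvature.

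## 1. Introduction

This paper concerns the variational structure of the $a_2$-coefficient of the heat trace on conformally deformed noncommutative tori. In dimension two, the integral of this coefficient satisfies a Gauss–Bonnet theorem [CT], and its density is described by two spectral functions [CM, FK]. Connes and Moscovici showed that, for the gradient of the log-determinant functional, one of the functions determines the other:

$$
-\tfrac12\tilde H(s_1,s_2)=\frac{\tilde K(s_2)-\tilde K(s_1)}{s_1+s_2}+\frac{\tilde K(s_1+s_2)-\tilde K(s_2)}{s_1}-\frac{\tilde K(s_1+s_2)-\tilde K(s_1)}{s_2}. \tag{1.1}
$$

Longer relations were later found in higher dimensions [F, L0]. Liu brought them to the shape of (1.1) by computing the gradient of
$$\varphi_0\big(e^{jh}f(\mathbf x)(\delta h)\,\delta h\big),\qquad \mathbf x=[\,\cdot\,,h],$$
for every spectral function $f$ and weight $j\in\mathbb R$. His main result has two versions [L2, Thms. 2.15, 2.17], one for $h$ and one for the Weyl factor $k=e^h$. They are the two parts of Theorem 2.5 below.

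The earlier proofs known to us differentiate the rearrangement operator $e^{jh}f(\mathbf x)$ and then reorder the resulting terms under the trace; see [CM, §4.3] and [L2, §2]. The most economical form of that calculus uses the multiplication operators of Lesch [Le] in place of $\mathbf x$, as in [GK, §2] and [L3]. It still rests on a differentiation theorem for rearrangement operators, derived from Duhamel's formula or the noncommutative Taylor expansion.

We borrow the multiplication variables, but we never differentiate a rearrangement operator. The gradient formula is linear in the spectral function, so it suffices to check it on a family with dense span. Only the symmetric part of the function matters, and the symmetric polynomials are spanned by the squares $u[s,t]^2$ of divided differences (Lemma 2.2). For such a square, the functional is $\varphi_0((\delta w)^2)$ with $w=u(h)$, and its gradient in $w$ is $-2\delta^2w$. The three terms of (1.1) then come from the identity
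$$(A+C)+(B+C)-(A+B)=2C$$
(Lemma 2.1). The squares $u[s,t]^2$ are in general not of the form $e^{js}f(t-s)$, so it is essential to prove the formula for all smooth functions of two variables.

These squares are familiar in matrix geometry, where they describe pull-backs of the Euclidean metric; see Hiai and Petz [HP, §§1–2]. From that point of view, our argument is Gauss's classical computation of Christoffel symbols from an embedding in flat space.

In §3 we apply Lemma 2.1 to the hypergeometric functions of the $a_2$-coefficient and recover [L2, Thms. 4.8, 4.9]. This needs neither the variation of heat traces in [L2, §§3–4] nor the chains of recurrences in [L2, §5]. Descriptions of these functions by divided differences go back to [Le, IM, GK]. The closed forms we use are equivalent to those of van Nuland, Sukochev and Zanin [NSZ, §3.3]. We derive them directly, and observe that the one-variable function is a superposition of the squares $u[s,t]^2$ with $u$ a resolvent.

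## 2. Variation through Dirichlet energies

### 2.1. Smooth functional calculus

We recall the calculus of [Le, §3]. Let $\mathcal A$ be a unital $C^*$-algebra, $J\subset\mathbb R$ an open interval, and $b=b^*\in\mathcal A$ an element with spectrum in $J$. Choose $\chi\in C_c^\infty(J)$ equal to $1$ near that spectrum. For $G\in C^\infty(J^{n+1})$, write
$$\chi(s_0)\cdots\chi(s_n)\,G(s)=\int\widehat G(\xi)\,e^{i\xi\cdot s}\,d\xi$$
and put
$$
G_b(\rho_1\otimes\cdots\otimes\rho_n)=\int\widehat G(\xi)\,e^{i\xi_0b}\rho_1e^{i\xi_1b}\cdots\rho_ne^{i\xi_nb}\,d\xi. \tag{2.1}
$$

The map $G\mapsto\widehat G$ is continuous from $C^\infty(J^{n+1})$ to the Schwartz space, so (2.1) is continuous in $G$. By Fourier inversion, a product $g_0(s_0)\cdots g_n(s_n)$ gives $g_0(b)\rho_1\cdots\rho_ng_n(b)$. Polynomials are dense in $C^\infty(J^{n+1})$, so these two properties determine $G_b$. In particular, it does not depend on $\chi$.

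Write $G^{\mathsf T}(s,t)=G(t,s)$, and let $\varphi_0$ be a bounded trace on $\mathcal A$. For polynomials $P$ in two variables and $R$ in $n+1$ variables, inspection of monomials gives
$$
P_b\circ R_b=\big(P(s_0,s_n)R\big)_b,\qquad
\varphi_0\big(P_b(\rho)\rho'\big)=\varphi_0\big(\rho\,P^{\mathsf T}_b(\rho')\big). \tag{2.2}
$$

### 2.2. Squares of divided differences

For $u\in C^\infty(J)$, we abbreviate
$$
u_{01}=u[s_0,s_1]=\frac{u(s_0)-u(s_1)}{s_0-s_1},\qquad
u_{012}=u[s_0,s_1,s_2]=\frac{u_{01}-u_{02}}{s_1-s_2},
$$
and similarly for other indices. Divided differences are smooth and symmetric in their nodes. Put $Q_u(s,t)=u[s,t]^2$.

For $K\in C^\infty(J^2)$, let $K(s,[t,t'])$ denote the divided difference in the second variable. Define
$$
(\mathcal CK)(s_0,s_1,s_2)=K(s_0,[s_1,s_2])+K(s_2,[s_0,s_1])-K(s_1,[s_2,s_0]). \tag{2.3}
$$
The map $\mathcal C:C^\infty(J^2)\to C^\infty(J^3)$ is continuous, since $K(s,[t,t'])$ is the average of $\partial_2K(s,\cdot)$ between $t$ and $t'$.

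**Lemma 2.1.** *For every $u\in C^\infty(J)$, we have $\mathcal CQ_u=2u_{02}u_{012}$.*

*Proof.* The first term of (2.3) is
$$\frac{u_{01}^2-u_{02}^2}{s_1-s_2}=(u_{01}+u_{02})\,u_{012}.$$
The other two are obtained by permuting the nodes. Hence
$$
\mathcal CQ_u=\big((u_{01}+u_{02})+(u_{12}+u_{02})-(u_{01}+u_{12})\big)u_{012}=2u_{02}u_{012}.\qquad\square
$$

**Lemma 2.2.** *Every symmetric polynomial $G(s,t)$ is a linear combination of the $Q_u$, with $u$ a polynomial.*

*Proof.* Write $N(s,t)=(s-t)^2G(s,t)=\sum c_{pq}s^pt^q$. Then
$$
\sum c_{pq}(s^p-t^p)(s^q-t^q)=N(s,s)+N(t,t)-N(s,t)-N(t,s)=-2N(s,t).
$$
Dividing by $(s-t)^2$ expresses $G$ as a combination of products $u[s,t]\,v[s,t]$. Such a product equals $\frac14(Q_{u+v}-Q_{u-v})$. $\square$

### 2.3. Variation of quadratic local expressions

Let $\delta:\mathcal D\to\mathcal A$ be a closed derivation on a unital subalgebra $\mathcal D$, with $\varphi_0\circ\delta=0$. An example is the generator of a one-parameter automorphism group preserving $\varphi_0$. With the norm $\|\rho\|+\|\delta\rho\|$, the domain $\mathcal D$ is a Banach algebra.

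For $G\in C^\infty(J^2)$ and $b=b^*\in\mathcal D$ with spectrum in $J$, set
$$F_G(b)=\varphi_0\big(G_b(\delta b)\,\delta b\big).$$

**Theorem 2.3.** *Suppose that $\delta b\in\mathcal D$. Let $b_\varepsilon$ be a curve of self-adjoint elements with $b_\varepsilon=b+\varepsilon a+o(\varepsilon)$ in $\mathcal D$. Then, with $K=-(G+G^{\mathsf T})$,*
$$
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}F_G(b_\varepsilon)=\varphi_0\Big(a\,\big(K_b(\delta^2b)+(\mathcal CK)_b(\delta b\otimes\delta b)\big)\Big). \tag{2.4}
$$

*Proof.* **Squares.** Let $G=Q_u$ with $u$ a polynomial. Put $w=u(b)$ and $L=(u_{01})_b$, and let $\dot w$ be the derivative of $u(b_\varepsilon)$ in $\mathcal D$ at $\varepsilon=0$. Then
$$
\dot w=L(a),\qquad \delta w=L(\delta b),\qquad \delta^2w=L(\delta^2b)+2(u_{012})_b(\delta b\otimes\delta b). \tag{2.5}
$$
Indeed, for $u=s^n$ these formulas are the Leibniz rule, because
$$u_{01}=\sum_{p+q=n-1}s_0^ps_1^q,\qquad u_{012}=\sum_{p+q+r=n-2}s_0^ps_1^qs_2^r.$$

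By (2.2), $L$ is symmetric for the pairing $\varphi_0(\rho\rho')$, and $G_b=L^2$. Therefore $F_G(b)=\varphi_0\big((\delta w)^2\big)$, and the same holds at each $b_\varepsilon$. The left side of (2.4) is thus
$$
2\varphi_0(\delta\dot w\,\delta w)=-2\varphi_0\big(L(a)\,\delta^2w\big)=-2\varphi_0\big(a\,L(\delta^2w)\big).
$$
By (2.5) and (2.2),
$$
L(\delta^2w)=G_b(\delta^2b)+(2u_{02}u_{012})_b(\delta b\otimes\delta b).
$$
Lemma 2.1 identifies the last spectral function with $\mathcal CG$. Since $K=-2G$, this proves (2.4).

**Polynomials.** Both sides of (2.4) are linear in $G$. Both are unchanged when $G$ is replaced by $G^{\mathsf T}$, the left side by (2.2). So Lemma 2.2 gives (2.4) for all polynomials $G$.

**Smooth functions.** One cut-off $\chi$ serves for all $b_\varepsilon$ with $\varepsilon$ small. Differentiating $e^{itb_\varepsilon}e^{-itb}$ in $t$ shows that $\|e^{itb_\varepsilon}-e^{itb}\|\le|t|\,\|b_\varepsilon-b\|$. Hence (2.1) gives
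$$
\left|\frac{F_G(b_\varepsilon)-F_G(b)}{\varepsilon}\right|\le C\int(1+|\xi|)\,|\widehat G(\xi)|\,d\xi,
$$
with $C$ independent of $G$ and of small $\varepsilon\neq0$. The difference quotients are therefore equicontinuous linear functionals of $G$. On the dense subspace of polynomials they converge to the right side of (2.4), which is continuous in $G$. So they converge to it for every $G$. $\square$

### 2.4. The formula in modular variables

It remains to translate (2.4) into the notation of [L2]. For $h=h^*$ and $k=e^h$, let $\mathbf x=[\,\cdot\,,h]$ and $\mathbf y=e^{\mathbf x}=k^{-1}(\cdot)k$. If $f\in C^\infty(\mathbb R^n)$ agrees on a sufficiently large cube with the Schwartz function $\int\hat f(\xi)e^{i\xi\cdot x}d\xi$, one sets
$$
f(\mathbf x_1,\dots,\mathbf x_n)(\rho_1\otimes\cdots\otimes\rho_n)=\int\hat f(\xi)\,e^{i\xi_1\mathbf x}(\rho_1)\cdots e^{i\xi_n\mathbf x}(\rho_n)\,d\xi .
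$$
Functions of the $\mathbf y_l$ are defined by substituting $y_l=e^{x_l}$. The cyclic and difference operators are
$$
\begin{aligned}
\boldsymbol\tau_jf(x)&=e^{j(x_1+\cdots+x_n)}f(-x_1-\cdots-x_n,x_1,\dots,x_{n-1}), &\blacktriangle^+f(x_1,x_2)&=f[x_1,x_1+x_2],\\
\boldsymbol\sigma_jf(y)&=(y_1\cdots y_n)^{j}f\big((y_1\cdots y_n)^{-1},y_1,\dots,y_{n-1}\big), &\blacksquare^+f(y_1,y_2)&=f[y_1,y_1y_2].
\end{aligned}
$$
(The exponent in $\boldsymbol\sigma_j$ is printed as $-j$ in [L2, Lemma 2.4]. The computations there use $+j$, as we do.)

To a smooth function $f$ on $\mathbb R^n$, respectively $\mathbb R_+^n$, attach
$$
f^{\sharp j}(s)=e^{js_0}f(s_1-s_0,\dots,s_n-s_{n-1}),\qquad
f^{\flat j}(s)=s_0^{\,j}f\Big(\frac{s_1}{s_0},\dots,\frac{s_n}{s_{n-1}}\Big).
$$
Both assignments are injective.

**Lemma 2.4.** *We have $(f^{\sharp j})_h=e^{jh}f(\mathbf x_1,\dots,\mathbf x_n)$ and $(f^{\flat j})_k=k^jf(\mathbf y_1,\dots,\mathbf y_n)$. For $n=1$,*
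$$
\begin{aligned}
(f^{\sharp j})^{\mathsf T}&=(\boldsymbol\tau_jf)^{\sharp j},&
\mathcal C(f^{\sharp j})&=\big((1+\boldsymbol\tau_j-\boldsymbol\tau_j^2)\blacktriangle^+f\big)^{\sharp j},\\
(f^{\flat j})^{\mathsf T}&=(\boldsymbol\sigma_jf)^{\flat j},&
\mathcal C(f^{\flat j})&=\big((1+\boldsymbol\sigma_{j-1}-\boldsymbol\sigma_{j-1}^2)\blacksquare^+f\big)^{\flat (j-1)}.
\end{aligned}
$$

*Proof.* For a character $f=e^{i\xi\cdot x}$, respectively $f=\prod y_l^{i\xi_l}$, both sides of the operator identities give $k^j\prod_lk^{-i\xi_l}\rho_lk^{i\xi_l}$. The general case follows by integration in $\xi$.

Substitution shows that $(\boldsymbol\tau_jf)^{\sharp j}(s)=f^{\sharp j}(s_n,s_0,\dots,s_{n-1})$, and likewise for $\boldsymbol\sigma_j$ and $\flat j$. For $n=1$ it also shows that
$$
(\blacktriangle^+f)^{\sharp j}=f^{\sharp j}(s_0,[s_1,s_2]),\qquad
(\blacksquare^+f)^{\flat(j-1)}=f^{\flat j}(s_0,[s_1,s_2]).
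$$
The three terms of (2.3) are the successive cyclic shifts of these expressions. $\square$

Let $h=h^*$ with $h,\delta h\in\mathcal D$. For $a=a^*\in\mathcal D$, denote by $\boldsymbol\delta_a$ the derivative along $h+\varepsilon a$ at $\varepsilon=0$. The two gradients of a functional $F$ are defined by
$$
\boldsymbol\delta_aF=\varphi_0(a\operatorname{grad}_hF),\qquad
\boldsymbol\delta_aF=\varphi_0\big(\boldsymbol\delta_a(k)\operatorname{grad}_kF\big).
$$

**Theorem 2.5** (Liu). *Let $j\in\mathbb R$.*

*(i) For $f\in C^\infty(\mathbb R)$ and $F=\varphi_0\big(e^{jh}f(\mathbf x)(\delta h)\,\delta h\big)$,*
$$
\operatorname{grad}_hF=e^{jh}\big(K_f(\mathbf x)(\delta^2h)+H_f(\mathbf x_1,\mathbf x_2)(\delta h\otimes\delta h)\big),
$$
*where $K_f=-(1+\boldsymbol\tau_j)f$ and $H_f=(1+\boldsymbol\tau_j-\boldsymbol\tau_j^2)\blacktriangle^+K_f$.*

*(ii) For $f\in C^\infty(\mathbb R_+)$ and $F=\varphi_0\big(k^{j}f(\mathbf y)(\delta k)\,\delta k\big)$,*
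$$
\operatorname{grad}_kF=k^j\tilde K_f(\mathbf y)(\delta^2k)+k^{j-1}\tilde H_f(\mathbf y_1,\mathbf y_2)(\delta k\otimes\delta k),
$$
*where $\tilde K_f=-(1+\boldsymbol\sigma_j)f$ and $\tilde H_f=(1+\boldsymbol\sigma_{j-1}-\boldsymbol\sigma_{j-1}^2)\blacksquare^+\tilde K_f$.*

*Remark.* The domain conditions, and the boundedness and invariance of $\varphi_0$, are used tacitly in [L2]. When $j=0$, the function $K_f$ is even, and the relation in (i) is (1.1) with $\tilde K=K_f$ and $\tilde H=2H_f$.

*Proof.* For (i), apply Theorem 2.3 with $J=\mathbb R$, $G=f^{\sharp j}$ and $b_\varepsilon=h+\varepsilon a$.

For (ii), apply it with $J=\mathbb R_+$, $G=f^{\flat j}$ and $b_\varepsilon=e^{h+\varepsilon a}$. This curve is analytic in the Banach algebra $\mathcal D$, with velocity $\boldsymbol\delta_a(k)$. Moreover $\delta k\in\mathcal D$, because the domain of $\delta^2$ is a Banach algebra for the norm $\|\rho\|+\|\delta\rho\|+\frac12\|\delta^2\rho\|$.

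In both cases Lemma 2.4 turns (2.4) into the stated formula. $\square$

## 3. Functional relations for the modular curvature

### 3.1. The spectral functions of the second heat coefficient

Fix a real number $m>0$ and put $\mu=m/2$. Let $\alpha=(\alpha_0,\dots,\alpha_n)$ be a tuple of positive integers, with $n\ge1$. Set $N=\sum\alpha_i$ and $d=N+\mu-2$. On the simplex $\{\nu_i\ge0,\ \sum_{i=0}^n\nu_i=1\}$, use the measure
$$d\omega_\alpha=\prod_{i=0}^n\frac{\nu_i^{\alpha_i-1}}{\Gamma(\alpha_i)}\,d\nu_1\cdots d\nu_n.$$
The hypergeometric family of [L1, L2] is
$$
H_\alpha(z_1,\dots,z_n)=\Gamma(d)\int(1-\nu_1z_1-\cdots-\nu_nz_n)^{-d}\,d\omega_\alpha .
$$
With $z_1=1-y_1$ and $z_2=1-y_1y_2$, define
$$
\begin{aligned}
K_\Delta(y_1)&=\tfrac4mH_{3,1}-H_{2,1},\\
H_\Delta(y_1,y_2)&=\big(\tfrac4m+2\big)H_{2,1,1}-\tfrac4m\,y_1H_{2,2,1}-\tfrac8mH_{3,1,1}.
\end{aligned} \tag{3.1}
$$

For integers $m\geq2$, it is shown in [L1, §4] that the second heat density of $k\Delta$ on $\mathbb T^m_\theta$ is a constant multiple of
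$$
R=\sum_{l=1}^m\Big(k^{-\mu}K_\Delta(\mathbf y)(\nabla_l^2k)+k^{-\mu-1}H_\Delta(\mathbf y_1,\mathbf y_2)(\nabla_lk\otimes\nabla_lk)\Big).
$$
This explains the interest of the two functions. The proofs below use only the definition (3.1).

### 3.2. A resolvent representation

Let $g$ be a primitive of $\Gamma(\mu)\lambda^{-\mu}$ on the half-plane $\operatorname{Re}\lambda>0$. For $s_0,\dots,s_n>0$, put
$$
r(s)=\frac1{s-\lambda},\qquad p_i=r(s_i),\qquad \langle P\rangle=\frac1{2\pi i}\oint g(\lambda)P(\lambda)\,d\lambda .
$$
The contour is a positively oriented circle in that half-plane surrounding all the $s_i$. Note that $r_{01}=-p_0p_1$ and $r_{012}=p_0p_1p_2$.

Write $\mathcal K=K_\Delta^{\flat(-\mu-1)}$ and $\mathcal H=H_\Delta^{\flat(-\mu-2)}$.

**Proposition 3.1.** *For all $m>0$,*
$$
\mathcal K=-\frac1\mu\big\langle\lambda\,r_{01}^2\big\rangle,\qquad
\mathcal H=-\frac1\mu\big\langle\lambda\cdot2r_{02}r_{012}\big\rangle . \tag{3.2}
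$$

*Remark.* Up to constants, the right sides are the divided differences of $\lambda g(\lambda)$ at $(s_0,s_0,s_1,s_1)$ and at $(s_0,s_0,s_1,s_2,s_2)$. They agree with the functions $\Phi$ and $\Psi$ of [NSZ, §3.3], apart from normalization and the factor $(s_0s_n)^{1/2}$ that passes from $k\Delta$ to $k^{1/2}\Delta k^{1/2}$.

*Proof.* Feynman's parameter formula reads
$$\prod_ip_i^{\alpha_i}=\Gamma(N)\int(\nu\cdot s-\lambda)^{-N}d\omega_\alpha .$$
For $\alpha=(1,\dots,1)$ this is the Hermite–Genocchi formula for $r$, and the other cases follow by differentiating in the $s_i$. Cauchy's formula gives
$$\Gamma(N)\big\langle(x-\lambda)^{-N}\big\rangle=(-1)^Ng^{(N-1)}(x)=\Gamma(d)x^{-d}$$
for $x$ inside the contour. Hence
$$
\Omega_\alpha(s):=\Big\langle\prod_ip_i^{\alpha_i}\Big\rangle=s_0^{-d}H_\alpha\Big(1-\frac{s_1}{s_0},\dots,1-\frac{s_n}{s_0}\Big).
$$

This function is homogeneous of degree $-d$, and $\partial p_i/\partial s_i=-p_i^2$. Euler's identity therefore gives
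$$
\begin{aligned}
2s_0\Omega_{3,1}+s_1\Omega_{2,2}&=(\mu+1)\Omega_{2,1},\\
2s_0\Omega_{3,1,1}+s_1\Omega_{2,2,1}+s_2\Omega_{2,1,2}&=(\mu+2)\Omega_{2,1,1}.
\end{aligned}
$$
(These are among the recurrences obtained by another method in [L2, §5.2].) Substitute them in (3.1) and use $s_ip_i-1=\lambda p_i$:
$$
\begin{aligned}
\mu\mathcal K&=2s_0\Omega_{3,1}-\mu\Omega_{2,1}=\Omega_{2,1}-s_1\Omega_{2,2}=-\langle\lambda\,p_0^2p_1^2\rangle,\\
\tfrac\mu2\mathcal H&=(\mu+1)\Omega_{2,1,1}-s_1\Omega_{2,2,1}-2s_0\Omega_{3,1,1}=s_2\Omega_{2,1,2}-\Omega_{2,1,1}=\langle\lambda\,p_0^2p_1p_2^2\rangle .
\end{aligned}
$$
These are the formulas (3.2). $\square$

### 3.3. The two-variable relations

The functions that correspond to (3.1) in the coordinate $h$ are, by [L2, §4],
$$
\begin{aligned}
\mathsf K(x)&=\exp[0,x]^2K_\Delta(e^x),\\
\mathsf H(x_1,x_2)&=\exp[0,x_1+x_2]\Big(e^{x_1}\exp[0,x_1]\exp[0,x_2]\,H_\Delta(e^{x_1},e^{x_2})\\
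&\hspace{9em}+2\exp[0,x_1,x_1+x_2]\,K_\Delta(e^{x_1+x_2})\Big).
\end{aligned}
$$

**Theorem 3.2** ([L2, Thm. 4.9] for $m\ge2$). *For every real $m>0$,*
$$
H_\Delta=(1+\boldsymbol\sigma_{-\mu-2}-\boldsymbol\sigma_{-\mu-2}^2)\blacksquare^+K_\Delta,\qquad
\mathsf H=(1+\boldsymbol\tau_{1-\mu}-\boldsymbol\tau_{1-\mu}^2)\blacktriangle^+\mathsf K .
$$

*Remark.* Together with Theorem 2.3 and (3.2), the first relation exhibits $k^{-1}R$ as the gradient of a superposition of Dirichlet energies of the resolvent:
$$
k^{-1}R=\operatorname{grad}_k\ \frac1m\sum_{l=1}^m\Big\langle\lambda\,\varphi_0\Big(\big(\nabla_l(k-\lambda)^{-1}\big)^2\Big)\Big\rangle .
$$
Here the contour surrounds the spectrum of $k$.

*Proof.* Apply Lemma 2.1 with $u=r$ under the integral sign in (3.2). This gives $\mathcal H=\mathcal C\mathcal K$, which is the first relation by Lemma 2.4.

For the second, put $s_i=e^{t_i}$, $E=\exp$ and $v=r\circ\exp$. Take the divided differences of $E$ and $v$ at the $t_i$, and those of $r$ at the $s_i$. The chain rule gives
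$$
v_{01}=r_{01}E_{01},\qquad
v_{012}=\frac{r_{01}E_{01}-r_{02}E_{02}}{t_1-t_2}=r_{012}E_{01}E_{12}+r_{02}E_{012}.
$$
Shifting all nodes by $c$ multiplies a divided difference of $\exp$ by $e^c$. So the definitions and (3.2) give
$$
\begin{aligned}
\mathsf K^{\sharp(1-\mu)}(t)&=E_{01}^2\,\mathcal K(s_0,s_1)=-\tfrac1\mu\langle\lambda\,v_{01}^2\rangle,\\
\mathsf H^{\sharp(1-\mu)}(t)&=E_{02}\big(E_{01}E_{12}\,\mathcal H(s)+2E_{012}\,\mathcal K(s_0,s_2)\big)=-\tfrac1\mu\langle\lambda\cdot2v_{02}v_{012}\rangle .
\end{aligned}
$$
Now apply Lemma 2.1 with $u=v$, and then Lemma 2.4. $\square$

### 3.4. The one-variable relations

Put $\kappa=K_\Delta(1)$. The spectral function attached in [L2, §4] to the Einstein–Hilbert action is
$$
T(y)=-\kappa\,\frac{y^{-\mu}-1}{y-1}+H_\Delta(y,y^{-1}).
$$
For $m=2$, the one attached to the Osgood–Phillips–Sarnak functional is
$$
T_{\mathrm{OPS}}(y)=\frac{\ln y}{(y-1)^2}\int_0^1\Big(\kappa\,(1-y^{-\nu})+\tfrac12(y^\nu-1)^2\,T(y^\nu)\Big)d\nu .
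$$
Their relations to $K_\Delta$ follow by restricting $\mathcal H=\mathcal C\mathcal K$ to $s_2=s_0$.

**Theorem 3.3** ([L2, Thm. 4.8] for $m\geq2$). *For every real $m>0$, we have $(1+\boldsymbol\sigma_{-\mu-1})T=(\mu-1)K_\Delta$. For $m=2$, we also have $(1+\boldsymbol\sigma_{-2})T_{\mathrm{OPS}}=K_\Delta$.*

*Proof.* By (3.2), $\mathcal K$ is symmetric. Therefore
$$
\mathcal H(s,t,s)=2\,\frac{\mathcal K(s,t)-\kappa s^{-\mu-1}}{t-s}-\partial_s\mathcal K(s,t),
$$
and so
$$
T^{\flat(-\mu-1)}(s,t)=\frac{2s\,\mathcal K(s,t)-\kappa(s^{-\mu}+t^{-\mu})}{t-s}-s\,\partial_s\mathcal K(s,t). \tag{3.3}
$$
Adding the transpose gives $-2\mathcal K-(s\partial_s+t\partial_t)\mathcal K$. This equals $(\mu-1)\mathcal K$ by homogeneity, which proves the first relation.

For $\mu=1$ and $(s,t)=(1,y)$, we have $-s\partial_s\mathcal K=2K_\Delta+yK_\Delta'$. Then (3.3) becomes
$$
\frac{(y-1)^2}{y}\,T(y)=\frac{d}{dy}\Big((y-1)^2\big(K_\Delta(y)-\kappa/y\big)\Big).
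$$
Taking $y^\nu$ as the variable of integration, we obtain
$$
T_{\mathrm{OPS}}(y)=\kappa\,\frac{\ln y-1+y^{-1}}{(y-1)^2}+\frac12\Big(K_\Delta(y)-\frac\kappa y\Big).
$$
The operator $1+\boldsymbol\sigma_{-2}$ sends the first summand to $\kappa/y$ and doubles the second. The sum is $K_\Delta$. $\square$

## References

[CM] A. Connes and H. Moscovici, *Modular curvature for noncommutative two-tori*, J. Amer. Math. Soc. 27 (2014), 639–684.

[CT] A. Connes and P. Tretkoff, *The Gauss–Bonnet theorem for the noncommutative two torus*, in Noncommutative Geometry, Arithmetic, and Related Topics, Johns Hopkins Univ. Press, 2011, 141–158.

[F] F. Fathizadeh, *On the scalar curvature for the noncommutative four torus*, arXiv:1410.8705.

[FK] F. Fathizadeh and M. Khalkhali, *Scalar curvature for the noncommutative two torus*, J. Noncommut. Geom. 7 (2013), 1145–1183.

[GK] A. Ghorbanpour and M. Khalkhali, *Spectral geometry of functional metrics on noncommutative tori*, arXiv:1811.04004.

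[HP] F. Hiai and D. Petz, *Riemannian metrics on positive definite matrices related to means*, arXiv:0809.4974.

[IM] B. Iochum and T. Masson, *Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori*, arXiv:1707.09657.

[Le] M. Lesch, *Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula*, arXiv:1405.0863.

[L0] Y. Liu, *Scalar curvature in conformal geometry of Connes–Landi noncommutative manifolds*, arXiv:1611.08933.

[L1] Y. Liu, *Hypergeometric function and modular curvature I. Hypergeometric functions in heat coefficients*, arXiv:1810.09939.

[L2] Y. Liu, *Hypergeometric function and modular curvature II. Connes–Moscovici functional relation after Lesch's work*, arXiv:1811.07967.

[L3] Y. Liu, *Cyclic structure behind modular Gaussian curvature*, arXiv:2201.08730.

[NSZ] T. van Nuland, F. Sukochev and D. Zanin, *Local invariants of conformally deformed non-commutative tori II: multiple operator integrals*, arXiv:2303.04686.
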